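# The ground state energy of the renormalized Nelson model: Pekar asymptotics and the quantum correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matte and Møller showed that the ground state energy of the $N$-particle renormalized Nelson model is of order $-g^4N^3$ for large $g^2N$. Their upper and lower constants differ by a factor of almost 30, and they suggested that the Pekar constant is the correct one. We prove this. We also determine the energy up to an error $O(g^2N(g^2N^2)^{-1/10})$, uniformly in $N$ and $g$, when the boson mass is small compared with $g^2N$. This gives a three-term expansion at strong coupling and the Bogoliubov correction in the mean-field limit. No cutoff or confining potential is imposed, and massless bosons are included.

## 1. Introduction

### The model and previous results

Let $N\ge1$, $g\neq0$, $\mu\ge0$ and $\omega_\mu(k)=(k^2+\mu^2)^{1/2}$. On $L^2(\mathbb R^{3N})\otimes\mathcal F(L^2(\mathbb R^3))$ consider

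$$H_\Lambda=-\tfrac12\sum_j\Delta_j+d\Gamma(\omega_\mu)+g\sum_j\int_{|k|\le\Lambda}\frac{e^{ikx_j}a_k+e^{-ikx_j}a_k^*}{\omega_\mu^{1/2}}dk+g^2N\int_{|k|\le\Lambda}\frac{dk}{\omega_\mu(\omega_\mu+k^2/2)}.$$

These operators are bounded below uniformly in $\Lambda$. As $\Lambda\to\infty$ they converge in norm resolvent sense to the renormalized Nelson Hamiltonian $H$ [N, MM]. Hence

$$E:=\inf\sigma(H)=\lim_{\Lambda\to\infty}\inf\sigma(H_\Lambda).$$

As in [MM], the Pauli principle is not imposed. The Pekar constant is

$$e_{\rm P}=\inf_{\|f\|=1}\Big(\|\nabla f\|^2-\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|}dx\,dy\Big)=-0.10851\ldots$$

Improving a bound of Bley [B], Matte and Møller [MM] used their Feynman–Kac formula to prove $E\ge-Cg^4N^3$ and, for $g^2N\ge C$,

$$-256\pi^2g^4N^3-Cg^2N^2\le E\le 8\pi^4e_{\rm P}\,g^4N^3+C\big(1+\mu+\ln(g^2N)\big)g^2N^2.\tag{1}$$

They suggested that $8\pi^4e_{\rm P}$ is the true leading coefficient. To my knowledge (1) is still the best result for this model, and it is the result improved here.

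Leading asymptotics are known for ultraviolet regularized models [AF, FOR] and for a two-dimensional relativistic model [HM]. The works [FLLM, BM] on the renormalized model concern its dynamics. For the Fröhlich polaron, which needs no counterterm and has a gapped field, the leading term is due to [DV, LT] and the quantum correction to [FS, BS, MMS].

### New results

Put

$$\lambda=g^2N,\qquad\varepsilon=\frac1\lambda,\qquad m=\frac\mu\lambda,\qquad h=\frac\varepsilon N=\frac1{g^2N^2},\qquad\gamma=16\pi^3.$$

Write $\omega$ both for $(k^2+m^2)^{1/2}$ and for $(-\Delta+m^2)^{1/2}$. For real normalized $f\in H^1(\mathbb R^3)$ let

$$\mathcal E_m(f)=\tfrac12\|\nabla f\|^2-2\pi^2\iint f(x)^2\frac{e^{-m|x-y|}}{|x-y|}f(y)^2dx\,dy=\tfrac12\|\nabla f\|^2-\tfrac\gamma2\|\omega^{-1}f^2\|^2,$$

and $e(m)=\inf\mathcal E_m\le0$. Then $e(0)=8\pi^4e_{\rm P}$ and $0\le e(m)-e(0)\le2\pi^2m$.

**Theorem 1.** There are universal constants $h_0,C>0$ such that for all $N,g,\mu$ with $h\le h_0$,

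$$\big|E-e(m)g^4N^3\big|\le C\,g^4N^3\,h^{1/2}\ln(1/h).$$

In particular, for fixed $\mu$, $E/(g^4N^3)\to8\pi^4e_{\rm P}$ as $g^2N\to\infty$.

For small $m$, $\mathcal E_m$ has a unique positive radial minimizer $\psi$ (Lemma 6). Define

$$\rho=\psi^2,\quad V=-\gamma\omega^{-2}\rho,\quad D=-\tfrac12\Delta+V-\nu,\quad p=|\psi\rangle\langle\psi|,\quad q=1-p,\quad\chi_k=e^{ikx}\psi,$$

where $\nu=\inf\sigma(-\frac12\Delta+V)$. Inverses of $D$ are taken on $\operatorname{ran}q$. With $\psi$ acting by multiplication, set

$$\mathcal K_t=2\gamma\,(\omega^2+t^2)^{-1/2}\,\psi\,\frac{qD}{D^2+\varepsilon^2t^2}\,\psi\,(\omega^2+t^2)^{-1/2},\qquad\Theta(x)=-\ln(1-x)-x,$$

$$B(\varepsilon,m)=\int\Big[\frac1{\varepsilon\omega+k^2/2}-\Big\langle\chi_k,\frac q{D+\varepsilon\omega(k)}\chi_k\Big\rangle\Big]\frac{dk}{\omega}-\frac1{2\pi}\int_0^\infty\operatorname{Tr}\Theta(\mathcal K_t)\,dt.\tag{2}$$

Both integrals converge absolutely (Lemma 11).

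**Theorem 2.** There are universal constants $h_0,m_0,C>0$ such that for all $N,g,\mu$ with $h\le h_0$ and $m\le m_0$,

$$\big|E-e(m)g^4N^3-B(\varepsilon,m)g^2N\big|\le C\,g^2N\,h^{1/10}.$$

Define a universal constant, with all objects taken at $\varepsilon=m=0$, by

$$B_*=\int\Big[\frac{2\cdot1_{|k|>1}}{k^2}-\langle\chi_k,D^{-1}q\chi_k\rangle\Big]\frac{dk}{|k|}-\frac1{2\pi}\int_0^\infty\operatorname{Tr}\Theta(\mathcal K_t)\,dt.$$

Let also

$$\kappa_\mu=\lim_{R\to\infty}\Big(\int_{|k|\le R}\frac{dk}{\omega_\mu(\omega_\mu+k^2/2)}-8\pi\ln R\Big),\qquad\text{so that }\kappa_0=-8\pi\ln2.$$

**Corollary 3.** (a) *Strong coupling.* Fix $\mu\ge0$. As $\lambda=g^2N\to\infty$, uniformly in $N\ge1$,

$$E=e(\mu/\lambda)g^4N^3+8\pi\lambda\ln\lambda+(B_*+\kappa_\mu)\lambda+o(\lambda).$$

The first term equals $8\pi^4e_{\rm P}g^4N^3+2\pi^2\mu g^2N^2+O(\mu^2N)$. For massless bosons,

$$E=8\pi^4e_{\rm P}\,g^4N^3+8\pi g^2N\ln\frac{g^2N}2+B_*\,g^2N+o(g^2N).$$

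(b) *Mean field.* Fix $\lambda>0$ and $0\le\mu\le m_0\lambda$, and let $g^2=\lambda/N$. As $N\to\infty$,

$$E=N\lambda^2e(\mu/\lambda)+\lambda B(1/\lambda,\mu/\lambda)+O(N^{-1/10}).$$

I do not claim that the error exponents are optimal.

### Method

In any state, we write the field as a vacuum field plus a shift whose classical energy is bounded by the quantum field energy (Lemma 7). This is a Gaussian transport–information inequality in the sense of [GLWY], used in the spirit of [BG]. It has no loss in the number of modes. The volume and the cutoff therefore enter only logarithmically, and no mass gap is needed.

For Theorem 2 we localize in field space, as in [FS]. A second, finer localization in the three translation modes removes the need for collective coordinates.

Throughout, $c,C$ denote positive universal constants, $\|\cdot\|$ is the $L^2$ or operator norm, $f_y=f(\cdot-y)$ and $\xi(f)=\int\xi f$. Operator inequalities are meant as forms. We take $h$ small and fix

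$$K=h^{-5},\quad L=h^{-1},\quad Q=(-L,L)^3,\quad\ell=\ln(1/h),\quad\delta=h^{1/5}.$$

## 2. Scaling, cutoff and confinement

We may assume $g>0$. After rescaling lengths by $\lambda^{-1}$, the operator $\lambda^{-2}H_{\lambda R}$ becomes $\mathbb H_R+\varepsilon c_R$, where

$$\mathbb H_R=\mathbb H_0+\sum_j\Phi_R(x_j),\qquad\mathbb H_0=-\tfrac12\sum_j\Delta_j+H_f,\qquad H_f=d\Gamma(\varepsilon\omega),$$

$$\Phi_R(x)=\sqrt h\int_{|k|\le R}\frac{e^{ikx}a_k+e^{-ikx}a_k^*}{\omega^{1/2}}dk,\qquad c_R=\int_{|k|\le R}\frac{dk}{\omega(\varepsilon\omega+k^2/2)}.$$

Write $\mathbb H=\mathbb H_K$, $\Phi=\Phi_K$ and $P=1_{|k|\le K}$. Since $\varepsilon\ge h$, we have $0\le c_K\le8\pi\ln(1+K/2\varepsilon)\le C\ell$.

In position space, with $\varphi=a+a^*$,

$$\Phi(f)=(\gamma h/2)^{1/2}\varphi(\omega^{-1/2}Pf).$$

If $O$ is a self-adjoint operator on the particles with $\|O\|\le N$, Cauchy–Schwarz gives

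$$\pm O\,\Phi(f)\le\delta H_f+CN\delta^{-1}\|\omega^{-1}f\|^2.\tag{3}$$

By Sobolev's inequality, $\|\omega^{-1}f\|\le C\|f\|_{6/5}$ and $\|u\|_6\le C\|\omega u\|$.

Let $U^\flat$ denote the part of a real function $U$ with frequencies $K^{-1}\le|k|\le K$. If $U^\flat\in L^2$, the Weyl operator $W$ with displacement $(2\gamma h)^{-1/2}\omega^{1/2}U^\flat$ satisfies

$$W^*\Phi W=\Phi+U^\flat,\qquad W^*H_fW=H_f+\tfrac N\gamma\Phi(\omega^2U^\flat)+\tfrac N{2\gamma}\|\omega U^\flat\|^2.\tag{4}$$

**Lemma 4.** $\;|\lambda^{-2}E-\inf\sigma(\mathbb H)-\varepsilon c_K|\le CNK^{-1/4}=C\varepsilon h^{1/4}$.

*Proof.* We track the constants in Nelson's argument [N]. For $R\ge R_0\ge1$ let

$$f=\sqrt h\,\omega^{-1/2},\qquad\beta=\frac{f\,1_{R_0<|k|\le R}}{\varepsilon\omega+k^2/2},\qquad\mathbf A_j=a(k\beta e^{-ikx_j}).$$

The Gross transformation sends $a_k$ to $a_k-\sum_j\beta e^{-ikx_j}$ and $-i\nabla_j$ to $-i\nabla_j+\mathbf A_j+\mathbf A_j^*$. It turns $\mathbb H_R+\varepsilon c_R$ into $\mathbb H_{R_0}+\varepsilon c_{R_0}+\mathcal R_R$, where

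$$\mathcal R_R=\sum_j\big[2\operatorname{Re}(-i\nabla_j\cdot\mathbf A_j)+\mathbf A_j^*\mathbf A_j+\operatorname{Re}\mathbf A_j^2\big]+\sum_{i\ne j}v(x_i-x_j),$$

and $v(x)=\int(\varepsilon\omega\beta^2-2f\beta)e^{ikx}dk$. For $r\ge1$,

$$\int_{|k|>r}\frac{k^2\beta^2}{\varepsilon\omega}\le\frac C{Nr},\qquad\int_{|k|>r}\frac{k^2\beta^2}{\omega^{1/2}}\le\frac{Ch}{r^{1/2}},\qquad|\varepsilon\omega\beta^2-2f\beta|\le\frac2{Nk^2}.$$

We combine these with the bounds $\|a(u)\Psi\|\le\|(\varepsilon\omega)^{-1/2}u\|\|H_f^{1/2}\Psi\|$ and $\pm v\le C\|v\|(1-\Delta)$, and with Nelson's bound

$$|\langle\Psi,a(u)a(u')\Psi\rangle|\le C\|\omega^{-1/4}u\|\|\omega^{-1/4}u'\|\,\langle\Psi,(d\Gamma(\omega)+1)\Psi\rangle$$

for $u,u'$ supported in $|k|\ge1$. The last bound follows from Cauchy–Schwarz, since $n$ bosons with $\omega_i\ge1$ satisfy $(\sum\omega_i^{1/2})^2\le n\sum\omega_i$ and $n\le\sum\omega_i$. Using $Nh=\varepsilon\le N$, we obtain

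$$\pm(\mathcal R_{R'}-\mathcal R_R)\le CR^{-1/4}(\mathbb H_0+N),\qquad R'\ge R\ge R_0.\tag{5}$$

Fix a universal $R_0$ with $CR_0^{-1/4}\le\frac14$. We have $\mathcal R_{R_0}=0$ and $\mathbb H_{R_0}\ge\frac12\mathbb H_0-8\pi NR_0$. Hence

$$\mathbb H_{R_0}+\mathcal R_R\ge\tfrac14\mathbb H_0-CN.$$

A product state with the field in the vacuum has energy at most $CN$. So approximate ground states of $\mathbb H_{R_0}+\mathcal R_R$ have $\langle\mathbb H_0\rangle\le CN$, uniformly in $R$. Apply (5) to them with $R=K$, and let $R'\to\infty$. ∎

Call a normalized vector in the form domain of $\mathbb H$ *confined* if it vanishes for $x\notin Q^N$. Let $E_Q$ be the infimum of $\langle\mathbb H\rangle$ over confined states.

**Lemma 5.** $\;\inf\sigma(\mathbb H)\ge E_Q-CNL^{-2}=E_Q-C\varepsilon h$.

*Proof.* The IMS formula in each particle variable gives

$$\inf\sigma(\mathbb H)\ge\inf_{\mathbf n}\inf\sigma(\mathbb H^{\mathbf n})-CNL^{-2}.$$

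Here $\mathbf n\in(\mathbb Z^3)^N$, and $\mathbb H^{\mathbf n}$ has Dirichlet conditions on $\prod_j(Q+Ln_j)$.

Let $\Phi_t(x)$ be the centered Gaussian field with covariance $h\int_{|k|\le K}\omega^{-1}e^{-\varepsilon\omega|t-t'|+ik(x-x')}dk$. The Feynman–Kac–Nelson formula [LHB] reads

$$\langle1\otimes\Omega,e^{-T\mathbb H^{\mathbf n}}1\otimes\Omega\rangle=\mathbb E\prod_j\mathcal Z_{n_j},\qquad\mathcal Z_n=\int dx\,\mathbb E_x\Big[e^{-\int_0^T\Phi_t(b_t)dt};\ b_{[0,T]}\subset Q+Ln\Big],$$

where $\Omega$ is the vacuum and $\mathbb E_x$ averages over a Brownian motion $b$ started at $x$. The $\mathcal Z_n$ are nonnegative and identically distributed. By Hölder's inequality, $\mathbb E\prod_j\mathcal Z_{n_j}\le\mathbb E\mathcal Z_0^N$.

The semigroups preserve positivity and $1\otimes\Omega$ is strictly positive. Therefore $-T^{-1}$ times the logarithm of the matrix element tends to $\inf\sigma(\mathbb H^{\mathbf n})$ [MM, Appendix C]. It follows that $\inf\sigma(\mathbb H^{\mathbf n})\ge E_Q$. ∎

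## 3. The classical problem

We use the following known result. For $m=0$ there is a positive radial minimizer $\psi=\psi_{\rm P}$, and every real normalized $f\in H^1$ satisfies

$$\mathcal E_m(f)\ge e(m)+c\inf_{y,\pm}\|f\pm\psi_y\|_{H^1}^2.\tag{6}$$

This is proved in [FRS], using the uniqueness theorem of Lieb [Li] and the nondegeneracy theorem of Lenzmann [Le].

For $m=0$, the condition $\|\omega u\|<\infty$ below means $u\in\dot H^1\subset L^6$.

**Lemma 6.** There is $m_0>0$ such that the following hold for $0\le m\le m_0$.

(a) $\mathcal E_m$ has a positive radial minimizer $\psi$ satisfying (6). As $m\to0$, $\psi$ converges in $H^2$ and $V$ converges uniformly to their values at $m=0$.

(b) $D\psi=0$, $\;\langle f,Df\rangle\ge c\|qf\|_{H^1}^2$, and $\|e^{c\langle x\rangle}\psi\|_{H^2}+\|V\|_{W^{1,\infty}}+\|\omega\nabla V\|\le C$.

(c) With $S(u)=\|D^{-1/2}q\psi u\|^2$, every real $u$ with $\|\omega u\|<\infty$ satisfies

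$$\tfrac1{2\gamma}\|\omega u\|^2-S(u)\ge c\inf_{a\in\mathbb R^3}\|\omega(u-a\cdot\nabla V)\|^2.$$

*Proof.* Suppose first that (6) holds for some $m$, with a minimizer $\psi\ge0$. By the Euler–Lagrange equation, $\psi\in H^2$ is the ground state of $-\frac12\Delta+V$. Moreover,

$$e(m)=\nu+\tfrac1{2\gamma}\|\omega V\|^2,\qquad\mathcal E_m(f)=e(m)+\langle f,Df\rangle-\tfrac\gamma2\|\omega^{-1}(f^2-\rho)\|^2.\tag{7}$$

Insert $f=(1-t^2\|w\|^2)^{1/2}\psi+tw$ in (6), with real $w\perp\psi$, and let $t\to0$. The optimal translation is $O(t)$, so

$$\mathcal H(w):=\langle w,Dw\rangle-2\gamma\|\omega^{-1}\psi w\|^2\ge c\inf_a\|w-a\cdot\nabla\psi\|_{H^1}^2.\tag{8}$$

(a) Let $\Sigma$ be the set of real $w\perp\psi_{\rm P},\nabla\psi_{\rm P}$ with $\|w\|_{H^1}\le r$. Put $f^w=(1-\|w\|^2)^{1/2}\psi_{\rm P}+w$. By (8) at $m=0$, the smooth function $w\mapsto\mathcal E_0(f^w)$ is uniformly convex on $\Sigma$ if $r$ is small.

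The quartic form $\mathcal E_m-\mathcal E_0$ has kernel between $0$ and $2\pi^2m$, so it is $O(m)$ in $C^2(\Sigma)$. For small $m$ there is thus a unique minimizer $w_m\in\Sigma$, and

$$\mathcal E_m(f^w)\ge\mathcal E_m(f^{w_m})+c\|w-w_m\|_{H^1}^2,\qquad\|w_m\|_{H^1}^2\le Cm.$$

By uniqueness, $\psi:=f^{w_m}$ is radial.

Let $R$ be the $H^1$-distance of a real normalized $f$ from the translates of $\pm\psi_{\rm P}$. If $R$ is below a small constant $r'$, choosing the $L^2$-closest translate shows that $f$ equals some $f^w$, $w\in\Sigma$, up to sign and translation. If $R\ge r'$ and $m$ is small, then

$$\mathcal E_m(f)\ge e(0)+cR^2\ge\mathcal E_m(\psi)+cR^2/2,$$

and $f$ is within $2R$ of the translates of $\pm\psi$. The two cases show that $\psi$ is a minimizer and prove (6).

Since $|\psi|$ is also a minimizer and $\langle\psi,\psi_{\rm P}\rangle>0$, (6) forces $\psi\ge0$. Convergence of $\psi$ in $H^1$ gives uniform convergence of $V$. The equation then gives convergence of $\psi$ in $H^2$.

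(b) At $m=0$, $\nu<0$ is a simple isolated eigenvalue and $V$ vanishes at infinity. Since $V$ converges uniformly, the spectral gap and the usual Agmon decay estimate are uniform for small $m$. The bounds on $V$ follow from $V=-\gamma\omega^{-2}\rho$.

(c) With $w=-D^{-1}q\psi u$, the left side equals

$$\mathcal H(w)+\tfrac1{2\gamma}\|\omega u+2\gamma\omega^{-1}\psi w\|^2.$$

Since $\nabla V=-2\gamma\omega^{-2}\psi\nabla\psi$,

$$\|\omega(u-a\cdot\nabla V)\|\le\|\omega u+2\gamma\omega^{-1}\psi w\|+C\|w-a\cdot\nabla\psi\|.$$

Now use (8). ∎

## 4. The field as a random function, and Theorem 1

In the Schrödinger representation, $\Phi$ is multiplication by a smooth stationary Gaussian random function. This function lies almost surely in the real Hilbert space $\mathcal X=L^2(\langle x\rangle^{-4}dx)$. Every normalized state $\Psi$ thus determines a law of $\Phi$ on $\mathcal X$.

**Lemma 7.** Let $\Psi$ be normalized, with finite field energy. There are random elements $\Phi^0,u$ of $\mathcal X$ such that $\Phi^0$ has the vacuum law, $\Phi^0+u$ has the law determined by $\Psi$, and

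$$\frac N{2\gamma}\,\mathbb E\|\omega u\|^2\le\langle\Psi,H_f\Psi\rangle.$$

*Proof. Finitely many modes.* For one mode, $\phi=a+a^*$ has the standard Gaussian law $\pi_1$ in the vacuum, and $a=\partial_\phi$. For normalized $F$, the inequalities of Talagrand [T] and Gross [G] give

$$W_2^2(|F|^2\pi_1,\pi_1)\le2\int|F|^2\ln|F|^2d\pi_1\le4\langle F,a^*aF\rangle,$$

where $W_2$ is the quadratic Wasserstein distance. For $w>0$ and bounded Lipschitz $G$, it follows that

$$w\,a^*a+G(\phi)\ge\int\inf_x\big[G(x)+\tfrac w4(x-y)^2\big]d\pi_1(y).$$

Applying this to one mode after another, and using $\inf\int\ge\int\inf$, we get

$$\sum_{i=1}^nw_ia_i^*a_i+G(\phi)\ge\int\inf_{x\in\mathbb R^n}\Big[G(x)+\tfrac14\sum_iw_i(x_i-y_i)^2\Big]d\pi_1^{\otimes n}(y).$$

By Kantorovich duality, the law of $\phi$ in any state can be coupled to a standard Gaussian vector $\phi^0$ so that

$$\tfrac14\,\mathbb E\sum_iw_i(\phi_i-\phi_i^0)^2\le\Big\langle\sum_iw_ia_i^*a_i\Big\rangle.\tag{9}$$

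*The limit.* Choose increasing finite-dimensional real spaces $\mathcal V_n\subset C_c^\infty$ whose union is dense in $L^2(\langle x\rangle^4dx)$. The union is then also dense for the weaker norm $\|\omega^{-1}\cdot\|$.

In $\omega^{-1/2}P\mathcal V_n$ choose an orthonormal basis $v_i$ with $\langle v_i,(\varepsilon\omega)^{-1}v_j\rangle=w_i^{-1}\delta_{ij}$. Bessel's inequality gives $\sum_iw_i|v_i\rangle\langle v_i|\le\varepsilon\omega$. For the modes $a_i=a(v_i)$, the right side of (9) is therefore at most $\langle H_f\rangle$.

Using conditional laws, extend the coupling in (9) to a coupling of the two laws on $\mathcal X$. Let $u$ be the difference of the two fields, and put

$$J_n(u)=\sup_{0\ne f\in\mathcal V_n}\frac{u(f)^2}{\|\omega^{-1}f\|^2}.$$

Cauchy–Schwarz gives $J_n(u)\le\frac\gamma{2N}\sum_iw_i(\phi_i-\phi_i^0)^2$. Hence $\mathbb EJ_n(u)\le\frac{2\gamma}N\langle H_f\rangle$.

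Couplings with fixed marginals form a weakly compact set. The $J_n$ are continuous, nonnegative, and increase to $\|\omega u\|^2$. Any weak limit point of the couplings has the required property, by lower semicontinuity and monotone convergence. ∎

**Lemma 8.** There is a function $Y\ge0$ of $\Phi^0$, with $\mathbb EY^2\le Ch\ell^2$, such that

$$|\Phi^0(f^2)|\le Y\|f\|\|f\|_{H^1}\quad\text{for all real }f\in H_0^1(4Q).$$

*Proof.* Let $X=(1-\Delta)^{-1}\Phi^0$. Then $\Phi^0(f^2)=\int(Xf^2+2f\nabla f\cdot\nabla X)$, so we take $Y=2\sup_{4Q}(|X|+|\nabla X|)$.

Let $F$ be $X$ or $\partial_iX$. Its variance is at most $h\int_{|k|\le K}|k|^{-1}\langle k\rangle^{-2}dk\le Ch\ell$, and the same holds for $K^{-1}\nabla F$. On a cube $I$ of side $K^{-1}$, the embedding $W^{1,4}\subset L^\infty$ and Hölder's inequality give, for $r\ge4$,

$$\sup_I|F|^r\le C^r|I|^{-1}\int_I\big(|F|^r+|K^{-1}\nabla F|^r\big).$$

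Summing over cubes, $\mathbb E\sup_{4Q}|F|^r\le(CLK)^3(Crh\ell)^{r/2}$. Take $r=\ell$. ∎

We measure fields in the seminorm

$$\|\xi\|_*=\sup\big\{|\xi(|f|^2)|:\ f\in H_0^1(4Q),\ \|f\|_{H^1}\le1\big\}.$$

It is bounded by each of $C\|\xi\|_{L^2(4Q)}$, $C\|\omega\xi\|$ and $\|\xi\|_\infty$. Also $\|\Phi^0\|_*\le Y$. For $m\le m_0$ put

$$d(\xi)=\min\Big(1,\inf_{y\in2Q}\|\xi-V_y\|_*\Big).$$

**Proposition 9.** For every $m\ge0$, confined states satisfy $\langle\mathbb H\rangle\ge N(e(m)-C\sqrt h\,\ell)$. For $m\le m_0$ they satisfy

$$\langle\mathbb H\rangle\ge N\big(e(m)+c\langle d(\Phi)^2\rangle-C\sqrt h\,\ell\big).$$

*Proof.* At fixed field, bound each one-particle operator by its lowest Dirichlet eigenvalue. Then apply Lemma 7 and complete the square in $u$. This gives

$$\frac{\langle\mathbb H\rangle}N\ge\mathbb E\inf_f\Big[\mathcal E_m(f)+\tfrac1{2\gamma}\|\omega u+\gamma\omega^{-1}f^2\|^2-Y\|f\|_{H^1}\Big],\tag{10}$$

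where $f\in H_0^1(Q)$ is real and normalized.

We have $\mathcal E_m(f)\ge\mathcal E_0(f)\ge\frac14\|f\|_{H^1}^2-C$ and $e(m)\le0$. Treating bounded and large $\|f\|_{H^1}$ separately, we find that the bracket is at least $e(m)-C(Y+Y^2)$. Lemma 8 gives the first claim.

For $m\le m_0$, use (6) to choose $y$ and the sign of $f$ so that $\mathcal E_m(f)\ge e(m)+cr^2$, where $r=\|f-\psi_y\|_{H^1}$. If $r<1/2$, then $y\in2Q$, because $f$ vanishes outside $Q$ and $L$ is large. In that case $\|\omega^{-1}(f^2-\rho_y)\|\le Cr$, and so

$$d(\Phi^0+u)\le Y+C\|\omega u+\gamma\omega^{-1}f^2\|+Cr.$$

This also holds for $r\ge1/2$, since $d\le1$. As $\|f\|_{H^1}\le C+r$, the bracket in (10) is at least

$$e(m)+c\,d(\Phi^0+u)^2-C(Y+Y^2).$$

Taking expectations finishes the proof. ∎

**Proof of Theorem 1.** Lemma 5 and Proposition 9 give $\inf\sigma(\mathbb H)\ge N(e(m)-C\sqrt h\,\ell)$.

Conversely, let $f$ run through a minimizing sequence for $\mathcal E_m$, with $\|f\|_{H^1}\le C$. Use (4) with $U=-\gamma\omega^{-2}f^2$. The state $f^{\otimes N}\otimes W\Omega$ has energy

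$$N\mathcal E_m(f)+\tfrac{N\gamma}2\|\omega^{-1}(f^2-(f^2)^\flat)\|^2\le N\mathcal E_m(f)+CN/K.$$

Conclude with Lemma 4, using $\varepsilon c_K\le CNh\ell$ and $N\lambda^2=g^4N^3$. ∎

We will also need the IMS formula in field space.

**Lemma 10.** Let $F_i:\mathcal X\to\mathbb R$ be countably many functions with $\sum_iF_i^2=1$. Suppose that each has Lipschitz constant at most $b$ for $\|\cdot\|_*$, and that at most $n_0$ are nonzero at any point. Then

$$\sum_i\langle F_i(\Phi)\Psi,\mathbb HF_i(\Phi)\Psi\rangle\le\langle\Psi,\mathbb H\Psi\rangle+Cn_0\,\varepsilon h\,b^2\|\Psi\|^2.$$

*Proof.* Only $H_f$ fails to commute with the $F_i(\Phi)$. First replace $F_i$ by $F_i\circ\Pi$, where $\Pi$ is a finite-rank orthogonal projection in $L^2(4Q)$. These are Lipschitz functions of finitely many Gaussian variables. Their $L^2$-gradients satisfy, almost everywhere,

$$\sum_i\|\nabla F_i\|^2\le Cn_0b^2,\qquad\sum_iF_i\nabla F_i=0.$$

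The chain rule gives $[a_k,F_i]=(\gamma h/2)^{1/2}\omega^{-1/2}\widehat{P\nabla F_i}(k)$. Insert this in $\sum_i\int\varepsilon\omega\|a_kF_i\Psi\|^2dk$. The cross terms cancel, and the error term is $\frac12\gamma\varepsilon h\langle\Psi,\sum_i\|P\nabla F_i\|^2\Psi\rangle$.

Finally let $\Pi\to1$ strongly, and use lower semicontinuity of the form of $H_f$. ∎

## 5. The determinant

From now on $m\le m_0$. For $0\le\sigma\le1$ let

$$\mathcal B(\sigma)=\frac\varepsilon{2\pi}\int_0^\infty\ln\det(1-\sigma^2P\mathcal K_tP)\,dt\le0.$$

**Lemma 11.** The integrals in (2) converge absolutely, and

$$|\mathcal B(1)+\varepsilon c_K-\varepsilon B(\varepsilon,m)|\le C\varepsilon h,\tag{11}$$

$$0\le\mathcal B(\sigma)-\mathcal B(1)\le C\varepsilon\big(\sqrt{1-\sigma}+(1-\sigma)\ell\big).\tag{12}$$

*Proof.* Lemma 6(b) implies $D^{-1}q\le C(1-\Delta)^{-1}$. Also $\|e^{ikx}f\|_{H^{-1}}\le C\langle k\rangle^{-1}\|f\|_{H^1}$. Hence

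$$\langle\chi_k,D^{-1}q\chi_k\rangle\le C\langle k\rangle^{-2}.\tag{13}$$

*The first integral.* Put $z=\varepsilon\omega(k)+k^2/2$, $R=q(D+\varepsilon\omega(k))^{-1}$ and $r_k=-ie^{ikx}k\cdot\nabla\psi$. From $D\psi=0$ we get $(D+\varepsilon\omega(k))\chi_k=z\chi_k+r_k$. Applying $R$, we see that the square bracket in (2) equals

$$z^{-1}\big(|\langle\psi,\chi_k\rangle|^2+\langle\chi_k,Rr_k\rangle\big)=O(|k|^{-3}),\qquad|k|\ge1.\tag{14}$$

Here we used $\|\chi_k\|_{H^{-1}}\le C/|k|$ and $\|r_k\|_{H^{-1}}\le C$. So the first integral converges, and its part over $|k|>K$ is $O(1/K)$.

*The second integral.* Computing traces in momentum space and using (13),

$$\operatorname{Tr}\mathcal K_t\le C,\qquad\operatorname{Tr}(1-P)\mathcal K_t\le C/K.$$

The identity $\int_0^\infty\frac{dt}{(a^2+t^2)(b^2+t^2)}=\frac\pi{2ab(a+b)}$ gives

$$\frac1{2\pi}\int_0^\infty\operatorname{Tr}P\mathcal K_t\,dt=\int_{|k|\le K}\langle\chi_k,R\chi_k\rangle\frac{dk}\omega\le C\ell.\tag{15}$$

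By Lemma 6, $2\gamma S(u)\le\|\omega u\|^2$ and $S(u)\le C\|u\|^2$. Therefore

$$0\le\mathcal K_t\le(1+ct^2)^{-1}.\tag{16}$$

Since $0\le\Theta(x)\le-x\ln(1-x)$, we get the integrable bound

$$\operatorname{Tr}\Theta(\mathcal K_t)\le C\ln(1+Ct^{-2}).\tag{17}$$

*Proof of (11).* The ordered eigenvalues of $P\mathcal K_tP$ are at most those of $\mathcal K_t$, and the differences sum to at most $C/K$. By (16), $\Theta'\le Ct^{-2}$ on the relevant interval. Thus

$$0\le\operatorname{Tr}\Theta(\mathcal K_t)-\operatorname{Tr}\Theta(P\mathcal K_tP)\le C\min\big(K^{-1}t^{-2},\ \ln(1+Ct^{-2})\big).$$

The integral of the right side is at most $CK^{-1/2}\ell$. Together with (14) and (15), this proves (11).

*Proof of (12).* An eigenvalue $x$ of $P\mathcal K_tP$ contributes $\ln\big(1+(1-\sigma^2)\frac x{1-x}\big)$ to the integrand of the difference. For $x\le\frac12$ this is at most $4(1-\sigma)x$, and we use (15). At most $C$ eigenvalues exceed $\frac12$. By (16), each contributes at most $\ln(1+C(1-\sigma)t^{-2})$, whose integral is $C\sqrt{1-\sigma}$. ∎

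## 6. The linearized Hamiltonian

On the original Hilbert space define

$$\mathbb L=\mathbb L_0+\mathbb I,\qquad\mathbb L_0=H_f+\sum_jD_j,\qquad\mathbb I=\sum_j\big(p_j\Phi(x_j)q_j+q_j\Phi(x_j)p_j\big).$$

**Proposition 12.** $\;\mathcal B(1)\le\inf\sigma(\mathbb L)\le\mathcal B(1)+C\varepsilon h^{1/10}$.

*Proof.* Put

$$A=\varepsilon\omega,\qquad M=(\varepsilon\gamma/2)^{1/2}q\psi\omega^{-1/2}P,\qquad\tilde b(w)=N^{-1/2}\sum_j(|\psi\rangle\langle w|)_j\quad(w\perp\psi).$$

For any real orthonormal basis $w_i$ of $\operatorname{ran}q$,

$$\mathbb I=\sum_i\varphi(M^*w_i)\big(\tilde b(w_i)+\tilde b(w_i)^*\big).$$

By (13),

$$\|D^{-1/2}M\|_{\rm HS}^2\le C\varepsilon\ell.\tag{18}$$

Let $r_s(x)=(x/(x^2+s^2))^{1/2}$ and $X(s)=2r_s(D)Mr_s(A)$. Then $X(\varepsilon t)^*X(\varepsilon t)=P\mathcal K_tP$.

*Step 1: reduction to finitely many modes.* Using the functional calculus, round $A$ and $D|_{\operatorname{ran}q}$ down to integer powers of $1+\delta$. The resulting operators $A',D'$ have real orthonormal eigenbases, and we take the $w_i$ to be the eigenbasis of $D'$. The corresponding free operator satisfies $\mathbb L_0'\le\mathbb L_0\le(1+\delta)\mathbb L_0'$.

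Since $|d\ln r_s/d\ln x|\le\frac12$, the singular values of $X'(s)=2r_s(D')Mr_s(A')$ are within a factor $1+\delta$ of those of $X(s)$.

Compress $A',D',M,X'$ to the first $n$ eigenvectors in each space, and call the results $A_n,D_n,M_n,X_n$. The singular values of $X_n(s)$ increase to those of $X'(s)$. Also $\|X_n(0)\|\le1+\delta$. For $\sigma<(1+\delta)^{-1}$ set

$$\mathcal B_n(\sigma)=\frac1{2\pi}\int_0^\infty\ln\det\big(1-\sigma^2X_n(s)^*X_n(s)\big)ds.$$

Comparison of singular values and monotone convergence give

$$\mathcal B(1)\le\mathcal B_n(\sigma)\le0,\qquad\lim_n\mathcal B_n(\sigma)\le\mathcal B\big(\sigma/(1+\delta)\big).\tag{19}$$

*Step 2: oscillators.* Introduce true bosonic annihilation operators $b_i=b(w_i)$, $i\le n$, and set

$$G=d\Gamma(A_n)+d\Gamma(D_n),\qquad T=\sum_{i\le n}\varphi(M_n^*w_i)b_i,\qquad J=T+T^*.$$

Then $G+\sigma J$ is a system of harmonic oscillators whose squared frequency matrix is

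$$\mathcal M_\sigma=\begin{pmatrix}A_n^2&2\sigma A_n^{1/2}M_n^*D_n^{1/2}\\2\sigma D_n^{1/2}M_nA_n^{1/2}&D_n^2\end{pmatrix}.$$

This matrix is positive definite because $\sigma\|X_n(0)\|<1$. The ground state is a centered Gaussian, with energy

$$\tfrac12\operatorname{Tr}\big(\mathcal M_\sigma^{1/2}-\mathcal M_0^{1/2}\big)=\frac1{2\pi}\int_0^\infty\ln\frac{\det(\mathcal M_\sigma+s^2)}{\det(\mathcal M_0+s^2)}ds=\mathcal B_n(\sigma).$$

The last equality is the Schur complement formula.

*Step 3: lower bound.* As in [LS], we need only a one-sided commutation relation. Diagonalization gives

$$G+\sigma J-\mathcal B_n(\sigma)=\sum_iC_i^*C_i,\qquad C_i=a(u_i)+b(u_i')+a^*(v_i)+b^*(v_i').$$

Thus the normal-ordered form of $\sum C_i^*C_i$ is $G+\sigma J$, and $\sum_i(\|v_i\|^2+\|v_i'\|^2)=-\mathcal B_n(\sigma)$.

The operators $\tilde b(w)$ commute with each other and with $a,a^*$. Direct computation and Cauchy–Schwarz give

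$$[\tilde b(w),\tilde b(w)^*]=\frac1N\sum_j\big(\|w\|^2p-|w\rangle\langle w|\big)_j\le\|w\|^2,\qquad\tilde b(w)^*\tilde b(w)\le\sum_j(|w\rangle\langle w|)_j.$$

Replace $b$ by $\tilde b$ in $\sum C_i^*C_i$, which remains nonnegative, and normal order. We obtain

$$\mathbb L_0'+\sigma\mathbb I\ge\mathcal B_n(\sigma)\ge\mathcal B(1)$$

on states built from $\psi$ and the chosen modes. The union over $n$ of these states is a form core for $\mathbb L_0'$, and $\mathbb I$ is relatively form bounded. Hence $\mathbb L_0+\sigma\mathbb I\ge\mathcal B(1)$.

Up to this point the rounding parameter could be any positive number. Letting it tend to $0$ and $\sigma\to1$ proves $\mathbb L\ge\mathcal B(1)$.

*Step 4: upper bound.* Keep $\delta=h^{1/5}$ and take $\sigma=(1+\delta)^{-2}$. By (12) and (19), for large $n$,

$$\mathcal B_n(\sigma)\le\mathcal B(1)+C\varepsilon\delta^{1/2}.$$

Let $\Xi$ be the ground state of $G+\sigma J$. Expectations in this step are taken in $\Xi$. By (19) and continuity, $G+(1+\delta)^{-1}J\ge\mathcal B(1)$. Since $\mathcal B(1)\le0$, this implies $G+\sigma J\ge\mathcal B(1)+\frac\delta{1+\delta}G$. Consequently

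$$\langle G\rangle\le C\varepsilon\delta^{-1/2},\qquad\langle(1+\delta)G+J\rangle\le\sigma^{-1}\mathcal B_n(\sigma)\le\mathcal B(1)+C\varepsilon\delta^{1/2}.\tag{20}$$

Let $\mathcal N=\sum b_i^*b_i$ and $\Xi_r=1_{\mathcal N=r}\Xi$. As in [LNSS], identify symmetric $N$-particle states with states of at most $N$ excitations out of $\psi$. Then $\tilde b(w)=(1-\mathcal N/N)^{1/2}b(w)$.

For $\Psi=\sum_{r\le N}\Xi_r$, the bound $1-(1-x)_+^{1/2}\le x^{1/4}$ yields

$$\langle\Psi,\mathbb L\Psi\rangle\le\langle(1+\delta)G+J\rangle+2\sum_{r\ge0}(r/N)^{1/4}|\langle\Xi_r,T\Xi_{r+1}\rangle|.$$

Let $\mathbb S=\sum_{i\le n}\varphi(M_n^*D_n^{-1/2}w_i)^2$, which commutes with $\mathcal N$. By Cauchy–Schwarz, the last sum is at most

$$\langle(\mathcal N/N)^{1/2}\mathbb S\rangle^{1/2}\langle G\rangle^{1/2}\le\langle\mathcal N/N\rangle^{1/4}\langle\mathbb S^2\rangle^{1/4}\langle G\rangle^{1/2}.$$

We have $\mathcal N\le CG$, and $\langle\mathbb S^2\rangle\le3\langle\mathbb S\rangle^2$ because $\Xi$ is Gaussian. From $\varphi(v)^2\le4a^*(v)a(v)+2\|v\|^2$, (18) and $\|X_n(0)\|\le2$, we get $\mathbb S\le4G+C\varepsilon\ell$. By (20), the sum is therefore at most

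$$C(h\delta^{-1/2})^{1/4}\,\varepsilon\delta^{-1/2}=C\varepsilon h^{1/8}.$$

Finally, $\inf\sigma(\mathbb L)\le0$, as the state $\psi^{\otimes N}\otimes\Omega$ shows. Since $\|\Psi\|\le1$,

$$\inf\sigma(\mathbb L)\le\|\Psi\|^2\inf\sigma(\mathbb L)\le\langle\Psi,\mathbb L\Psi\rangle\le\mathcal B(1)+C\varepsilon h^{1/10}.\qquad∎$$

### Pinning the translation modes

Fix a real radial $0\ne\zeta\in C_c^\infty(\{|x|<1\})$. For $y_0\in2Q$ put

$$Z_{y_0}(\xi)=\int\xi(x)\,\nabla(\zeta^2)(x-y_0)\,dx\in\mathbb R^3,\qquad\Gamma=\zeta^2*V.$$

Then $|Z_{y_0}(\xi)|\le C\|\xi\|_*$ by polarization, and $Z_{y_0}(V_y)=\nabla\Gamma(y-y_0)$.

The function $\Gamma$ is radial. At $m=0$ we have $\Delta\Gamma=\gamma\zeta^2*\rho>0$, so $\Gamma$ is strictly increasing in the radius and $\nabla^2\Gamma(0)>0$. As $m\to0$, $\Gamma$ converges uniformly with all its derivatives. After decreasing $m_0$, there is thus a universal $r_0>0$ with

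$$\nabla\Gamma(0)=0,\qquad\nabla^2\Gamma(z)\ge c\ \ (|z|\le r_0),\qquad\Gamma(z)-\Gamma(0)\ge c\ \ (|z|\ge r_0).\tag{21}$$

Testing against the translates by $y_0$ of $\zeta^2$ and $\nabla(\zeta^2)$, and using $\|\nabla V\|_\infty\le C$, we get

$$c\min(1,|y-y_0|)\le\|V_y-V_{y_0}\|_*\le C_0|y-y_0|.\tag{22}$$

**Lemma 13.** There is a universal $\tau\in(0,\frac12)$ with the following property. Let $|y-y_0|\le r_0$, and define $\mathbb L,\mathbb L_0$ using $\psi_y,V_y$. Then

$$\mathbb L-\tau\mathbb L_0+N|Z_{y_0}(\Phi)|^2\ge-C\varepsilon\ell.$$

*Proof.* Write $Z=Z_{y_0}$, and translate $S$ by $y$ as well. By Lemma 6(c), we can write $u=a\cdot\nabla V_y+u'$ with

$$c\|\omega u'\|^2\le\tfrac1{2\gamma}\|\omega u\|^2-S(u).$$

Since $Z(a\cdot\nabla V_y)=-\nabla^2\Gamma(y-y_0)a$, (21) gives $|a|\le C|Z(u)|+C\|\omega u'\|$. Hence

$$\tfrac1{2\gamma}\|\omega u\|^2-S(u)+\tfrac12|Z(u)|^2\ge c\|\omega u\|^2.\tag{23}$$

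At fixed field, completing the square gives $(1-\tau)D+p\Phi q+q\Phi p\ge-S(\Phi)/(1-\tau)$. Now apply Lemma 7, together with

$$S(\Phi^0+u)\le(1+\tau)S(u)+(1+\tau^{-1})S(\Phi^0),\qquad|Z(\Phi^0+u)|^2\ge\tfrac12|Z(u)|^2-|Z(\Phi^0)|^2.$$

In any normalized state, the expectation of the operator in the lemma is at least

$$N\,\mathbb E\Big[\tfrac{1-\tau}{2\gamma}\|\omega u\|^2-\tfrac{1+\tau}{1-\tau}S(u)+\tfrac12|Z(u)|^2\Big]-\frac{CN}\tau\,\mathbb E\big[S(\Phi^0)+|Z(\Phi^0)|^2\big].$$

For small $\tau$ the first bracket is nonnegative, by (23) and $2\gamma S(u)\le\|\omega u\|^2$. Finally, $N\mathbb ES(\Phi^0)=\|D^{-1/2}M\|_{\rm HS}^2\le C\varepsilon\ell$ and $N\mathbb E|Z(\Phi^0)|^2\le C\varepsilon$. ∎

## 7. Proof of Theorem 2

By Lemma 4 and (11), it suffices to prove

$$|\inf\sigma(\mathbb H)-Ne(m)-\mathcal B(1)|\le C\varepsilon h^{1/10}.\tag{24}$$

Let $W$ be the Weyl operator in (4) with $U=V$. Since $\rho$ is bounded in $L^1\cap L^2$,

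$$\|V-V^\flat\|_\infty+\|\omega^{-1}(\rho-\rho^\flat)\|\le CK^{-1/2}.$$

We use (4), (7) and the decomposition $\Phi=\Phi(\rho)+p\Phi q+q\Phi p+q(\Phi-\Phi(\rho))q$. They give

$$W^*\mathbb HW=Ne(m)+\mathbb L+\mathcal R+\mathcal R',\qquad\|\mathcal R'\|\le CNK^{-1/2}\le C\varepsilon h,\tag{25}$$

where

$$\mathcal R=\sum_jq_j\big(\Phi(x_j)-\Phi(\rho)\big)q_j+N\Phi(\rho-\rho^\flat).$$

The same identity holds with all objects translated by $y$.

### Upper bound

The unitary $(-1)^{d\Gamma(1)}\prod_j(p_j-q_j)$ preserves the form domain. Conjugation by it fixes $\mathbb L$ and changes the sign of $\mathcal R$. Averaging (25) with its conjugate gives

$$\inf\sigma(\mathbb H)\le Ne(m)+\inf\sigma(\mathbb L)+C\varepsilon h.$$

Proposition 12 yields the upper bound in (24).

### Lower bound

By Lemma 5, it suffices to consider confined states.

*Step 1: first localization.* Let $\mathcal Y$ be a maximal $\delta$-separated subset of $2Q$. With $C_0$ from (22), put

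$$G_\infty(\xi)=(d(\xi)-\delta)_+,\qquad G_{y_0}(\xi)=\big((C_0+3)\delta-\|\xi-V_{y_0}\|_*\big)_+\quad(y_0\in\mathcal Y).$$

These functions are $1$-Lipschitz for $\|\cdot\|_*$. At each $\xi$, the upper bound in (22) shows that one of them is at least $\delta$. The lower bound in (22) shows that at most $C$ of them are nonzero.

Lemma 10 therefore applies to $F_i=G_i/(\sum_jG_j^2)^{1/2}$ with $b=C/\delta$. The localization costs $C\varepsilon h\delta^{-2}=C\varepsilon h^{3/5}$.

On the support of $F_\infty$ we have $d^2\ge h^{2/5}$, which is much larger than $\sqrt h\,\ell$. By Proposition 9, the normalized energy of that piece is at least $Ne(m)\ge Ne(m)+\mathcal B(1)$.

*Step 2: second localization.* Fix $y_0\in\mathcal Y$. On the support of $F_{y_0}$ we have $\|\Phi-V_{y_0}\|_*\le C\delta$, and hence $|Z_{y_0}(\Phi)|\le C\delta$.

Put $\delta_1=h^{9/20}$. Localize this piece again, with a smooth quadratic partition of unity of mesh $\delta_1$ in the variable $Z_{y_0}(\Phi)\in\mathbb R^3$. By Lemma 10, the total cost is $C\varepsilon h\delta_1^{-2}=C\varepsilon h^{1/10}$.

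Each nonzero piece is supported where $|Z_{y_0}(\Phi)-z|\le C\delta_1$, for some fixed $z$ with $|z|\le C\delta$. By (21), there is $y$ with $\nabla\Gamma(y-y_0)=z$ and $|y-y_0|\le C\delta$.

Translate $\psi,V,W$ and all derived objects by $y$. Apply $W^*$ to the piece and normalize. This gives a confined state $\Psi$, supported where

$$\|\Phi\|_*\le C\delta,\qquad|Z_{y_0}(\Phi)|\le C\delta_1.\tag{26}$$

Here we used $\|V-V^\flat\|_\infty\le\delta_1$. All expectations below are taken in $\Psi$.

*Step 3: the remainder.* Choose a smooth $\theta$ with $0\le\theta\le1$ and $|\nabla\theta|\le1$, equal to $1$ on $3Q$ and supported in $4Q$. Put $\rho^{\rm out}=(1-\theta^2)\rho$. By Lemma 6(b), $\|\omega^{-1}\rho^{\rm out}\|\le Ce^{-cL}$.

For $f\in H_0^1(Q)$ we have $qf=-pf$ outside $Q$. Therefore

$$\langle qf,(\Phi-\Phi(\rho))qf\rangle=\Phi(|\theta qf|^2)-\Phi(\theta^2\rho)\|qf\|^2+\Phi(\rho^{\rm out})\langle f,(p-q)f\rangle.$$

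By (26) and Lemma 6(b), the first two terms are bounded in absolute value by $C\delta\langle f,Df\rangle$. Sum over the particles, and apply (3) to the last term and to $N\Phi(\rho-\rho^\flat)$. We obtain

$$\langle\mathcal R\rangle\ge-C_1\delta\langle\mathbb L_0\rangle-CN\delta^{-1}(e^{-cL}+K^{-1})\ge-C_1\delta\langle\mathbb L_0\rangle-C\varepsilon h.$$

*Step 4: conclusion.* Let $s=C_1\delta/\tau$, which is less than $1$ for small $h$. Proposition 12, Lemma 13 and (26) give

$$\langle\mathbb L-C_1\delta\mathbb L_0\rangle=(1-s)\langle\mathbb L\rangle+s\langle\mathbb L-\tau\mathbb L_0\rangle\ge(1-s)\mathcal B(1)-Cs(\varepsilon\ell+N\delta_1^2).$$

Now $\mathcal B(1)\le0$, $\;\delta\ell\le Ch^{1/10}$ and $\delta N\delta_1^2=\varepsilon h^{1/10}$. By (25), every piece thus has normalized energy at least

$$Ne(m)+\mathcal B(1)-C\varepsilon h^{1/10}.$$

Summing over the pieces and subtracting the localization costs proves (24), and with it Theorem 2. ∎

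## 8. Proof of Corollary 3

Part (b) is Theorem 2 with $h=1/(\lambda N)$.

For (a), note that $h\le1/\lambda$ and $m=\mu/\lambda\to0$. So Theorem 2 applies, with error $O(\lambda^{9/10})$ uniformly in $N$. Split

$$B(\varepsilon,m)=c_1+B^\sharp(\varepsilon,m),$$

where $c_1$ is $c_R$ at $R=1$. Rescaling $k$ gives

$$c_1=\int_{|k|\le\lambda}\frac{dk}{\omega_\mu(\omega_\mu+k^2/2)}=8\pi\ln\lambda+\kappa_\mu+o(1).$$

We claim that $B^\sharp(\varepsilon,m)\to B_*$ as $(\varepsilon,m)\to(0,0)$. By Lemma 6, $\psi$ converges in $H^2$, and $D^{-1}q=(D+p)^{-1}-p$ converges in norm. So the $k$-integrand converges pointwise. By (13) and (14), it is dominated by $C|k|^{-1}\langle k\rangle^{-3}$.

For fixed $t>0$, $\mathcal K_t$ converges in operator norm. Its trace is bounded, so it also converges in Hilbert–Schmidt norm. With (16), this implies that $\operatorname{Tr}\Theta(\mathcal K_t)=\sum_{j\ge2}\operatorname{Tr}\mathcal K_t^j/j$ converges. The bound (17) and dominated convergence prove the claim.

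Finally, $0\le m-(1-e^{-mr})/r\le m^2r/2$. Use the minimizers of $\mathcal E_0$ and $\mathcal E_m$ as trial functions for each other. Their uniform exponential decay gives $e(m)=e(0)+2\pi^2m+O(m^2)$, which is the stated expansion of the first term. ∎

## References

[AF] Z. Ammari, M. Falconi, Wigner measures approach to the classical limit of the Nelson model: convergence of dynamics and ground state energy, *J. Stat. Phys.* 157 (2014).

[B] G. Bley, A lower bound on the renormalized Nelson model, arXiv:1609.08590.

[BG] N. Barashkov, M. Gubinelli, A variational method for $\Phi^4_3$, *Duke Math. J.* 169 (2020).

[BM] M. Brooks, D. Mitrouskas, Adiabatic Klein–Gordon dynamics for the renormalized Nelson model, arXiv:2509.14226.

[BS] M. Brooks, R. Seiringer, The Fröhlich polaron at strong coupling: Part I, *Commun. Math. Phys.* 404 (2023).

[DV] M. Donsker, S. R. S. Varadhan, Asymptotics for the polaron, *Comm. Pure Appl. Math.* 36 (1983).

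[FLLM] M. Falconi, J. Lampart, N. Leopold, D. Mitrouskas, Renormalized Bogoliubov theory for the Nelson model, *Ann. Inst. H. Poincaré C* 43 (2026).

[FOR] M. Falconi, A. Olgiati, N. Rougerie, Convergence of states for polaron models in the classical limit, arXiv:2311.05940.

[FRS] D. Feliciangeli, S. Rademacher, R. Seiringer, Persistence of the spectral gap for the Landau–Pekar equations, *Lett. Math. Phys.* 111 (2021).

[FS] R. Frank, R. Seiringer, Quantum corrections to the Pekar asymptotics of a strongly coupled polaron, *Comm. Pure Appl. Math.* 74 (2021).

[G] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).

[GLWY] A. Guillin, C. Léonard, L. Wu, N. Yao, Transportation-information inequalities for Markov processes, *Probab. Theory Relat. Fields* 144 (2009).

[HM] B. Hinrichs, O. Matte, Feynman–Kac formula and asymptotic behavior of the minimal energy for the relativistic Nelson model in two spatial dimensions, arXiv:2211.14046.

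[Le] E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, *Anal. PDE* 2 (2009).

[LHB] J. Lőrinczi, F. Hiroshima, V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space*, de Gruyter, 2011.

[Li] E. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, *Stud. Appl. Math.* 57 (1977).

[LNSS] M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, Bogoliubov spectrum of interacting Bose gases, *Comm. Pure Appl. Math.* 68 (2015).

[LS] E. Lieb, J. P. Solovej, Ground state energy of the one-component charged Bose gas, *Commun. Math. Phys.* 217 (2001).

[LT] E. Lieb, L. Thomas, Exact ground state energy of the strong-coupling polaron, *Commun. Math. Phys.* 183 (1997).

[MM] O. Matte, J. S. Møller, Feynman–Kac formulas for the ultra-violet renormalized Nelson model, *Astérisque* 404 (2018), arXiv:1701.02600.

[MMS] D. Mitrouskas, K. Myśliwy, R. Seiringer, Optimal parabolic upper bound for the energy-momentum relation of a strongly coupled polaron, *Forum Math. Sigma* 11 (2023).

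[N] E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, *J. Math. Phys.* 5 (1964).

[T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996).
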